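# Rational curves on toric varieties, one coordinate at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozlowski and Yamaguchi proved that the space of based rational curves on a smooth toric variety approximates the double loop space in a range of dimensions. We give a short direct proof. We deform a family of continuous maps into a family of holomorphic maps by making its homogeneous coordinates polynomial one at a time. No stabilization, scanning map, simplicial resolution or spectral sequence is used. The proof gives a larger range, in homotopy as well as homology, and this range is the exact connectivity in every case.

## 1. Introduction

### The setting

Let $X$ be the smooth, possibly non-compact, toric variety of a fan $\Sigma$ in $\mathbb R^n$, $n\ge1$, with primitive ray generators $\mathbf n_1,\dots,\mathbf n_r$. As in [KY18], we assume that these span $\mathbb Z^n$, and we fix positive integers $D=(d_1,\dots,d_r)$ with $\sum d_j\mathbf n_j=0$.

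A *primitive collection* is a minimal subset $\sigma\subset\{1,\dots,r\}$ whose vectors do not span a cone of $\Sigma$. It has at least two elements. Put
$$U=\{x\in\mathbb C^r:\ (x_j)_{j\in\sigma}\ne0\text{ for every primitive collection }\sigma\}.$$
Then $X=U/G$, where $G$ is the kernel of the homomorphism $(\mathbb C^*)^r\to(\mathbb C^*)^n$ defined by the $\mathbf n_j$ [Cox, Theorem 2.1].

The group $G$ is a torus, and $q:U\to X$ is a principal $G$-bundle. Indeed, the generators of a cone are part of a basis, so $\mathbb Z^r\to\mathbb Z^n$ has a splitting that sends them to the corresponding standard basis vectors. This trivializes $q$ over the affine chart of that cone. The condition on $D$ says that
$$(t^{d_1},\dots,t^{d_r})\in G\qquad\text{for all }t\in\mathbb C^*.\tag{1}$$

The space $\mathrm{Hol}^*_D(S^2,X)$ consists of the tuples $f=(f_1,\dots,f_r)$ of monic polynomials with $\deg f_j=d_j$ and $f(\mathbb C)\subset U$. It is connected, because the complement of the hypersurface where some pairwise resultant vanishes is a dense connected subset. So $f\mapsto q\circ f$, extended by $\infty\mapsto q(1,\dots,1)$, maps it into one component of the double loop space:
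$$i_D:\mathrm{Hol}^*_D(S^2,X)\longrightarrow\Omega^2_DX .$$

Write $d_{\min}=\min d_j$, and let $r_{\min}$ be the least size of a primitive collection. A map is *$N$-connected* if it is bijective on $\pi_k$ for $k<N$ and surjective on $\pi_N$. The same then holds for integral homology.

### Known results

Segal [Se] proved that $i_D$ is $(2n-1)d$-connected for maps of degree $d$ to $\mathbb{CP}^n$. Guest [Gu] proved that it is $d_{\min}$-connected when $X$ is projective. Guest, Kozlowski and Yamaguchi [GKY] proved the same for complements of coordinate subspaces in projective space. For compact $X$, Mostovoy and Munguía-Villanueva [MM] obtained homology isomorphisms through dimension $(2r_{\min}-3)d_{\min}-2$. The best general result is the following.

**Theorem (Kozlowski–Yamaguchi [KY18, Theorem 1.9]).** *For $k\le(2r_{\min}-3)d_{\min}-2$, the map $i_D$ induces an isomorphism on $\pi_k$ if $r_{\min}\ge3$, and on $H_k(-;\mathbb Z)$ if $r_{\min}=2$.*

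All these proofs have two parts. The first identifies a limit of finite-dimensional spaces with the loop space, by scanning or by the Stone–Weierstrass theorem. The second compares successive terms of the limit. In [MM] and [KY18] the comparison uses Alexander duality and truncated simplicial resolutions of discriminants. Later related work, such as [KY21], [Au] and [DT], also uses simplicial resolutions.

### What is new

Put
$$N=\min\{(2|\sigma|-3)(d_i+1)-1:\ \sigma\text{ a primitive collection},\ i\in\sigma\}.$$

**Theorem A.** *The map $i_D$ is $N$-connected.*

Since
$$N-1\ \ge\ \big((2r_{\min}-3)d_{\min}-2\big)+(2r_{\min}-3),$$
Theorem A contains the theorem of Kozlowski and Yamaguchi, with a strictly larger range. It also gives the homotopy statement for $r_{\min}=2$ conjectured in [KY18, Remark 1.10(ii)], which was known in the cases covered by [Gu] and [GKY].

**Theorem B.** *The map $i_D$ is not surjective on $H_{N+1}(-;\mathbb F_2)$. In particular, it is never $(N+1)$-connected.*

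For projective spaces these ranges were known [CCMM, KY16]. For $\mathbb{CP}^n$ with $n\ge2$, the map is even bijective on $\pi_N$ [KY16].

The main contribution is the proof of Theorem A, in §§2–5. If all coordinates but the $i$-th are fixed, the only constraint on $f_i$ is that it must not vanish on a certain subset $S$ of the plane. In a generic family, $S$ is always finite, and it has more than $d_i$ points only over a small set of parameters. Interpolation then allows us to make $f_i$ a polynomial.

Besides elementary homotopy theory, the proof uses Lagrange interpolation, Weierstrass approximation, and the textbook facts on dimension and triangulation of semialgebraic sets stated in §5. It needs no limit over degrees, no homology computation and no separate argument for fundamental groups. Theorem B is a supplement. It uses known stable splittings and plays no part in the proof of Theorem A.

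### Sources of ideas

Raising the degree of one polynomial at a time, using symmetric products, is the stabilization method of [GKY] and [Gu]. Approximation by polynomials in $z$ and $\bar z$ is used in [Mo] and [MM]. Lemma 3 is a simple case of Michael's selection theorem [Mi], and is close in statement and proof to Weiss's microfibration lemma [We]. Lemma 5 is a form of Hattori's theorem on generic hyperplane arrangements [Ha]. We prove both lemmas in full.

## 2. From continuous maps to polynomials in $r$ steps

Let $P_d$ be the affine space of monic polynomials of degree $d$. It lies in the affine space
$$C_d=\{f:\mathbb C\to\mathbb C\text{ continuous}:\ f(z)/z^d\to1\text{ as }z\to\infty\},$$
which we give the distance $\sup_z|f(z)-g(z)|(1+|z|)^{-d}$. The substitution
$$\zeta=\frac z{1+|z|},\qquad \hat f(\zeta)=\frac{f(z)}{(1+|z|)^d}$$
identifies $C_d$ isometrically with the space of continuous functions on the closed unit disc $\mathbb D$ that equal $\zeta^d$ on $\partial\mathbb D$.

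For $0\le i\le r$, define
$$M_i=\{f\in P_{d_1}\times\dots\times P_{d_i}\times C_{d_{i+1}}\times\dots\times C_{d_r}:\ f(\mathbb C)\subset U\}.$$
The condition is equivalent to $\hat f(\mathbb D)\subset U$, so $M_i$ is open in this product. We have
$$\mathrm{Hol}^*_D(S^2,X)=M_r\subset M_{r-1}\subset\dots\subset M_0 .$$

**Lemma 1.** *The map $i_D$ extends to a weak equivalence from $M_0$ onto a union of path components of $\Omega^2X$.*

*Proof.* Identify $S^2=\mathbb C\cup\{\infty\}$ with $\mathbb D/\partial\mathbb D$ by $z\mapsto\zeta$. By (1), $q\circ\hat f$ sends $\partial\mathbb D$ to the base point, and $q(\hat f(\zeta))=q(f(z))$. So $f\mapsto q\circ\hat f$ extends $i_D$.

This map is a Serre fibration, by the relative homotopy lifting property of $q$. Its image is therefore a union of path components. Two points of one fibre differ by a map $(\mathbb D,\partial\mathbb D)\to(G,1)$. So each nonempty fibre is homeomorphic to $\Omega^2G$, which is contractible because $G$ is a torus. ∎

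A pair $(Y,Y')$ is *$m$-connected* if the inclusion is. Equivalently, every map of pairs $(I^k,\partial I^k)\to(Y,Y')$ with $0\le k\le m$ can be deformed into $Y'$ through maps of pairs. Here $I=[0,1]$.

**Proposition 2.** *Fix $i\in\{1,\dots,r\}$. Let $c\ge2$ be an integer such that every primitive collection containing $i$ has at least $c$ elements. Then $(M_{i-1},M_i)$ is $\big((2c-3)(d_i+1)-1\big)$-connected.*

*Proof of Theorem A from Proposition 2.* Each inclusion $M_i\subset M_{i-1}$ is $N$-connected, hence so is $M_r\subset M_0$. In particular $M_0$ is path connected. By Lemma 1, $M_0\to\Omega^2_DX$ is a weak equivalence. ∎

## 3. Deforming fibre by fibre

In this section $V$ is a real affine space whose space of translations is normed. For $O\subset B\times V$, write $O_b=\{v:(b,v)\in O\}$. A *section* of $O$ is a continuous map $s:B\to V$ with $s(b)\in O_b$ for all $b$. A space is $(-1)$-connected if it is nonempty.

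**Lemma 3.** *Let $O\subset I^m\times V$ be open, and suppose that $O_x$ is $(m-1)$-connected for all $x\notin\partial I^m$. Then every section over $\partial I^m$ extends to a section over $I^m$.*

*Proof.* Extend the given section to a continuous map $\phi:I^m\to V$. As $O$ is open, $\phi$ is a section near $\partial I^m$. Passing to a slightly smaller cube, we may assume that all fibres are $(m-1)$-connected.

Suppose first that $m=1$. By openness and compactness, there are $0=t_0<\dots<t_l=1$ and a constant section $v_j$ over each $[t_{j-1},t_j]$, where $v_1$ and $v_l$ are the prescribed end values. Join $v_j$ to $v_{j+1}$ by a path in $O_{t_j}$. This path is compact, so it lies in $O_t$ for all $t$ near $t_j$. Traversing it during a short interval around $t_j$, for each $j$, gives the required section.

In general, suppose that $O_x$ depends only on the first $p$ coordinates of $x$. We use induction on $p$, for all $m\ge p$ at once. The lemma is the case $p=m$, and the case $p=0$ is the definition of $(m-1)$-connectedness.

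For $p\ge1$, write $x=(t,y)\in I\times I^{m-1}$. Choose an origin in $V$, and let $W$ be the normed space of continuous maps $I^{m-1}\to V$ that vanish on the boundary. The set
$$O'=\{(t,w)\in I\times W:\ \phi(t,y)+w(y)\in O_{(t,y)}\text{ for all }y\}$$
is open and contains $(0,0)$ and $(1,0)$.

For fixed $t$, the fibres $O_{(t,y)}$ depend only on the first $p-1$ coordinates of $y$. The induction hypothesis for the cube $I^{m-1}$ shows that $O'_t$ is nonempty. For the cube $I^{m-1}\times I$, with fibres independent of the last coordinate, it shows that any two points of $O'_t$ are joined by a path. By the case $m=1$, the set $O'$ has a section $t\mapsto w_t$ with $w_0=w_1=0$. Then $\phi(t,y)+w_t(y)$ is the required extension. ∎

**Lemma 4.** *Let $V'\subset V$ be an affine subspace, let $O\subset I^k\times V$ be open, and let $s$ be a section with $s(\partial I^k)\subset V'$. Suppose that $I^k$ has a triangulation, with $\partial I^k$ a subcomplex, such that $(O_b,O_b\cap V')$ is $m$-connected whenever $b$ lies in an open $m$-simplex. Then $s$ is homotopic through sections, relative to $\partial I^k$, to a section with values in $V'$.*

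*Proof.* Choose the origin in $V'$. Let $W$ be the normed space of paths $w:I\to V$ with $w(0)=0$ and $w(1)\in V'$. The set
$$O'=\{(b,w)\in I^k\times W:\ (1-t)s(b)+w(t)\in O_b\text{ for all }t\}$$
is open. Its fibre over $b$ is homeomorphic to the space of paths in $O_b$ from $s(b)$ to $O_b\cap V'$. This is a homotopy fibre of $O_b\cap V'\subset O_b$, so it is $(m-1)$-connected when $b$ lies in an open $m$-simplex.

The constant paths at $s(b)$ give a section of $O'$ over $\partial I^k$. Extend it over the remaining simplices, in order of dimension, by Lemma 3. The resulting family of paths is the required homotopy. ∎

## 4. One polynomial

For a finite set $S\subset\mathbb C$, let $C_d(S)\subset C_d$ and $P_d(S)\subset P_d$ consist of the functions with no zero on $S$.

**Lemma 5.** *The pair $(C_d(S),P_d(S))$ is $m$-connected if $|S|\le d$ or if $m\le d$.*

*Proof.* If $|S|\le d$, enlarge $S$ to a set of exactly $d$ points. Move each $f\in C_d(S)$ along a straight line to the unique element of $P_d$ that agrees with it at these points. This is a deformation retraction onto $P_d(S)$.

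Now let $|S|>d$. Restriction $C_d\to\mathbb C^S$ is affine and has a continuous affine section, so it gives a homotopy equivalence $C_d(S)\to(\mathbb C^*)^S$. We must therefore show that the restriction map $P_d(S)\to(\mathbb C^*)^S$ is $d$-connected.

We may assume that $S\subset\mathbb R$. To see this, take an isotopy $h_t$ of the plane with $h_0=\mathrm{id}$ and $h_1(S)\subset\mathbb R$. Moving the roots by $h_t$ gives homeomorphisms $P_d(S)\to P_d(h_tS)$. Evaluating at the points $h_t(z)$, $z\in S$, gives a homotopy between the two restriction maps.

Write a function on $S$ as the pair $(u,v)$ of its real and imaginary parts. Let $L\subset\mathbb R^S$ consist of the restrictions of real monic polynomials of degree $d$. Let $L'$ consist of the restrictions of real polynomials of degree less than $d$. In each of $L$ and $L'$, the values at any $d$ points can be prescribed freely. Put
$$Y=\{(u,v)\in(\mathbb C^*)^S:u\in L\},\qquad Y'=\{(u,v)\in Y:v\in L'\}.$$
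Restriction identifies $P_d(S)$ with $Y'$. It suffices to show that $((\mathbb C^*)^S,Y)$ and $(Y,Y')$ are $d$-connected.

Let $b\mapsto(u_b,v_b)$ be a map $(I^k,\partial I^k)\to((\mathbb C^*)^S,Y)$ with $k\le d$. Perturb $v$ by smoothing it and adding a small generic constant vector. It then misses the coordinate subspaces of codimension $d+1$, so each $v_b$ has at most $d$ zeros. Put
$$O_b=\{u\in\mathbb R^S:\ u(z)u_b(z)>0\text{ whenever }v_b(z)=0\}.$$
These sets are the fibres of an open subset of $I^k\times\mathbb R^S$, and $b\mapsto u_b$ is a section. Each $O_b$ is convex, and it meets $L$ by interpolation. So $O_b$ and $O_b\cap L$ are both contractible. Lemma 4 deforms $u_b$ into $L$ within $O_b$, which deforms the given map into $Y$.

For $(Y,Y')$, use the same argument with $u$ and $v$ exchanged and with $L'$ in place of $L$. No perturbation is needed, because $u_b\in L$ already has at most $d$ zeros. ∎

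## 5. Proof of Proposition 2

We use two standard facts about semialgebraic sets [BCR, §2.8 and Theorems 9.2.1, 9.3.2]. Dimensions are real, and $\dim\emptyset=-\infty$.

* **(F1)** Let $E\subset Y\times Z$, with all three sets semialgebraic. The projection of $E$ to $Y$ is semialgebraic, of dimension at most $\dim E$. If $\dim E_y\le s$ for all $y\in Y$, then $\dim E\le\dim Y+s$. The same holds with both of these inequalities reversed.
* **(F2)** A compact semialgebraic set has a finite semialgebraic triangulation in which finitely many given semialgebraic subsets are unions of open simplices.

Put $d=d_i$, let $k\le(2c-3)(d+1)-1$, and take a map
$$(I^k,\partial I^k)\to(M_{i-1},M_i),\qquad b\mapsto(f_1^b,\dots,f_r^b).$$
We must deform it into $M_i$. We may first perturb the coordinates $f_j$ with $j\ne i$, within $P_{d_j}$ for $j<i$ and within $C_{d_j}$ for $j>i$. By openness and compactness, a sufficiently small perturbation is joined to the original map by a straight-line homotopy of maps of pairs.

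**Step 1: make the zero sets finite.** Since $|\hat f_j^b|=1$ on $\partial\mathbb D$, there is a closed disc $\Delta\subset\mathbb C$ containing all zeros of all the $f_j^b$ and of their small perturbations. Fix a continuous, compactly supported function $\chi:\mathbb C\to[0,1]$ equal to $1$ on $\Delta$.

We arrange that, for each $j\ne i$,
$$f_j^b(z)=\varepsilon_jz^{e_j}+g_j(b,z,\bar z)\qquad\text{on }I^k\times\Delta,\tag{2}$$
where $\varepsilon_j\ne0$ is a constant and $g_j$ is a polynomial whose total degree in $z,\bar z$ is less than $e_j$.

* For $j<i$, take $e_j=d_j$ and $\varepsilon_j=1$, and approximate the lower coefficients of $f_j^b$ by polynomials in $b$.
* For $j>i$, approximate $f_j$ on $I^k\times\operatorname{supp}\chi$ by a polynomial $g_j$. Choose $e_j>\max(d,\deg g_j)$, and then choose a small $\varepsilon_j>0$. Replace $f_j$ by $(1-\chi)f_j+\chi\cdot(\varepsilon_jz^{e_j}+g_j)$.

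The zero set $Z$ of each $f_j^b$ with $j\ne i$ is now finite. Indeed, on $Z$, equation (2) and its conjugate express $z^{e_j}$ and $\bar z^{e_j}$ in terms of monomials of lower total degree. So the monomials $z^\alpha\bar z^\beta$ with $\alpha,\beta<e_j$ span all polynomial functions on $Z$. This forces $|Z|\le e_j^2$.

**Step 2: count dimensions.** Call $z$ *critical for $b$* if at least $c-1$ of the functions $f_j^b$, $j\ne i$, vanish at $z$. We arrange that the semialgebraic set
$$T=\{b\in I^k:\ \text{more than $d$ points are critical for }b\}$$
has dimension at most $d$.

Let $A$ be the vector space of tuples $a=(a_j)_{j\ne i}$ with $a_j\in\mathbb C[z]$ and $\deg a_j<e_j$. We shall add $a_j$ to $f_j$ for $j<i$, and $\chi a_j$ to $f_j$ for $j>i$. This preserves the form (2).

Let $E\subset I^k\times\Delta^{d+1}\times A$ be the semialgebraic set of all $(b,z_0,\dots,z_d,a)$ such that the $z_l$ are distinct and at least $c-1$ of the functions $f_j^b+a_j$ vanish at each $z_l$.

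Fix $b$ and distinct points $z_0,\dots,z_d$. Make one of the finitely many choices of $c-1$ functions at each point. Then $f_j^b+a_j$ is required to vanish at $m_j\le d+1$ of the points, where $\sum_j m_j=(c-1)(d+1)$.

* If $m_j\le e_j$, this imposes $m_j$ independent complex affine conditions on $a_j$, by interpolation.
* If $m_j>e_j$, then $e_j\le d$, so $j<i$. The requirement cannot be met, since $f_j^b+a_j$ is then a monic polynomial of degree $e_j$.

Thus each fibre of $E\to I^k\times\Delta^{d+1}$ has codimension at least $2(c-1)(d+1)$ in $A$. By (F1) and the bound on $k$,
$$\dim E\le k+2(d+1)+\dim A-2(c-1)(d+1)\le d+\dim A .$$
By (F1) again, every ball about $0$ in $A$ contains a point $a$ over which the fibre of $E$ has dimension at most $d$. Perturb by such a small $a$. The set $T$ is then the projection of this fibre to $I^k$, so $\dim T\le d$.

**Step 3: make $f_i$ a polynomial.** Keep the other coordinates fixed, and consider the open set
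$$O=\{(b,g)\in I^k\times C_d:\ (f_1^b,\dots,f_{i-1}^b,g,f_{i+1}^b,\dots,f_r^b)\in M_{i-1}\}.$$
Its fibre over $b$ is $C_d(S_b)$, where
$$S_b=\bigcup_{\substack{\sigma\text{ primitive}\\ i\in\sigma}}\{z:\ f_j^b(z)=0\text{ for all }j\in\sigma\setminus\{i\}\}.$$
The set $S_b$ is finite by Step 1. All its points are critical for $b$, so $|S_b|\le d$ when $b\notin T$.

By (F2), triangulate $I^k$ so that $\partial I^k$ and $T$ are unions of open simplices. Let $b$ lie in an open $m$-simplex. If $m>d$, this simplex misses $T$, so $|S_b|\le d$. Hence, for every $m$, Lemma 5 shows that
$$(O_b,\,O_b\cap P_d)=(C_d(S_b),P_d(S_b))$$
is $m$-connected.

Lemma 4 now deforms the section $b\mapsto f_i^b$ into $P_d$, relative to $\partial I^k$. This deforms the given map into $M_i$. Proposition 2, and with it Theorem A, is proved. ∎

## 6. Sharpness

Homology in this section has coefficients in $\mathbb F_2$. We use the following consequences of the stable splittings of Snaith [Sn] and of Cohen, Cohen, Mann and Milgram [CCMM]. For $c\ge2$,
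$$\tilde H_*(\Omega^2S^{2c-1})\cong\bigoplus_{l\ge1}\tilde H_*(\Theta_l),\qquad
\tilde H_*\big(\mathrm{Hol}^*_d(S^2,\mathbb{CP}^{c-1})\big)\cong\bigoplus_{l=1}^d\tilde H_*(\Theta_l).\tag{3}$$
Here $\Theta_l$ is the Thom space of a real vector bundle of rank $(2c-3)l$ over the space of unordered configurations of $l$ points in the plane. These groups are finite-dimensional in each degree.

*Proof of Theorem B.* Choose $\sigma$ and $i\in\sigma$ attaining the minimum $N$. Put $c=|\sigma|$ and $d=d_i$, so that $d=\min_{j\in\sigma}d_j$. Let $M'$ be the space of tuples in $\prod_{j\in\sigma}C_{d_j}$ with no common zero, and let $Q'\subset M'$ be the subspace of polynomial tuples. Forgetting the other coordinates gives a map of pairs $(M_0,M_r)\to(M',Q')$.

Glue each disc $\hat f$ to one fixed such disc along their common boundary. This gives homotopy equivalences
$$M_0\simeq\Omega^2U,\qquad M'\simeq\Omega^2(\mathbb C^\sigma\setminus0)\simeq\Omega^2S^{2c-1},$$
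under which $M_0\to M'$ is induced by the projection $U\to\mathbb C^\sigma\setminus0$. Since $\sigma$ is primitive, setting the other coordinates equal to $1$ gives a section of this projection. So $M_0\to M'$ is surjective on homology. If $i_D$ were surjective on $H_{N+1}$, then $Q'\to M'$ would be too.

For $j\in\sigma\setminus\{i\}$, divide with remainder: $f_j=h_jf_i+\rho_j$. Recording the quotients $h_j$, and replacing $f_j$ by $f_i+\rho_j$, identifies $Q'$ with the product of an affine space and $\mathrm{Hol}^*_d(S^2,\mathbb{CP}^{c-1})$.

Since $N+1=(2c-3)(d+1)$, the Thom isomorphism gives $\tilde H_{N+1}(\Theta_{d+1})=\mathbb F_2$. By (3), $\dim H_{N+1}(Q')<\dim H_{N+1}(M')$. So $Q'\to M'$ is not surjective on $H_{N+1}$, and neither is $i_D$. ∎

**Remark.** The surjection on $\pi_N$ need not be injective. Let $X$ be $\mathbb{CP}^2$ with its three torus-fixed points removed, and let $D=(1,1,1)$. Then $N=1$, and $\mathrm{Hol}^*_D(S^2,X)$ is the space of ordered triples of distinct points in the plane. Its fundamental group is not abelian, whereas $\pi_1(\Omega^2_DX)$ is.
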